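\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{$p$-Integrality of canonical coordinates via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a differential operator with maximal unipotent monodromy at zero and a $p$-integral Frobenius structure. A theorem of Vargas-Montoya states that the power series solution $y_0$ of $L$ is $p$-integral, and gives a criterion for the $p$-integrality of the canonical coordinate. We give a short proof, based on a lower bound for a Wronskian. We also show that one direction of the criterion, as originally stated, can fail when $y_0'\equiv0\bmod p$, and we give the correct statement in that case.
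\end{abstract}

\maketitle

\section{Introduction}

This paper is about the denominators of the solutions of a differential equation at a point of \emph{maximal unipotent monodromy}. Fix a prime $p$ and put $\delta=z\,d/dz$. An operator
\[
L=\delta^n+a_{n-1}(z)\delta^{n-1}+\cdots+a_0(z)\in\Qp[[z]][\delta],\qquad n\geq2,
\]
is called MUM if every $a_i$ vanishes at zero. It then has solutions
\[
y_0=f,\qquad y_1=f\log z+g,
\]
for a unique pair $f\in1+z\Qp[[z]]$, $g\in z\Qp[[z]]$. Its \emph{canonical coordinate} is
\[
q=\exp(y_1/y_0)=z\exp(g/f).
\]
For operators attached to families of Calabi--Yau threefolds, $y_0$ and $q$ are expected to lie in $\Zp[[z]]$ for almost all $p$. Candelas, de la Ossa and van Straten \cite{CD} have conjectured a precise shape for the Frobenius structure of these operators, and Vargas-Montoya \cite{VM} studied what such a structure implies for $y_0$ and $q$. Our purpose is to give a simple proof of the main theorem of \cite{VM}, and to correct its statement in one degenerate case.

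\subsection{Main result}

For a series or a matrix $F$ we write $F^\sigma=F(z^p)$. We denote by $A$ the companion matrix of $L$. It has ones just above the diagonal, last row $(-a_0,\ldots,-a_{n-1})$, and zeros elsewhere.

\begin{defi}[\cite{VM}]
A matrix $\Phi\in M_n(\Zp[[z]])$ with $\det\Phi\neq0$ is a \emph{$p$-integral Frobenius structure} for $L$ if
\begin{equation}\label{eq_frob}
\delta\Phi=A\Phi-p\Phi A^\sigma.
\end{equation}
\end{defi}

Throughout the paper we use the power series
\[
u=g/f,\qquad w=\delta(y_1/y_0)=1+\delta u,\qquad h=fw,\qquad \eta=pu-u^\sigma.
\]
Since $(\delta-\delta f/f)y_1=h$, the monic operator of order two that annihilates $y_0$ and $y_1$ is the MUM operator
\begin{equation}\label{eq_L2}
L^{(2)}=\Bigl(\delta-\frac{\delta h}{h}\Bigr)\Bigl(\delta-\frac{\delta f}{f}\Bigr).
\end{equation}
The Cartier operator is $\Lambda_p(\sum c_kz^k)=\sum c_{pk}z^k$. It satisfies $\Lambda_p(FG^\sigma)=\Lambda_p(F)G$.

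\begin{theo}\label{theo_main}
Let $L\in\Zp[[z]][\delta]$ be a MUM operator of order $n\geq2$ with a $p$-integral Frobenius structure $\Phi=(\phi_{i,j})$. Then $y_0\in1+z\Zp[[z]]$ and $L^{(2)}\in\Zp[[z]][\delta]$. If in addition $|\phi_{1,1}(0)|=1$, then the following hold.
\begin{enumerate}
\item The operator $L^{(2)}$ has exactly one $p$-integral Frobenius structure $\Psi=(\psi_{i,j})$ with $\Psi(0)=\diag(1,p)$.
\item Consider the conditions
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\exp(y_1/y_0)\in\Zp[[z]]$,
\item $y_0(z)\equiv\psi_{1,1}(z)\,y_0(z^p)\bmod p$,
\item $\Lambda_p(\psi_{1,1})\,y_0\equiv\Lambda_p(y_0)\bmod p$.
\end{enumerate}
If $\delta y_0\not\equiv0\bmod p$, they are equivalent. If $\delta y_0\equiv0\bmod p$, then \textup{(b)} and \textup{(c)} always hold. In both cases, \textup{(a)} is equivalent to $\psi_{1,2}\equiv0\bmod p$.
\end{enumerate}
\end{theo}

We compare this with the statement in \cite{VM}.

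\textbullet\quad There, (a), (b) and (c) are asserted to be equivalent with no condition on $\delta y_0$. \emph{That assertion is false.} For every $p$, the operator $\delta^2-\frac{z}{1+z}\delta$ satisfies all the hypotheses, as well as (b) and (c), but its canonical coordinate is $ze^z$. Remark~\ref{rem_counter} gives the details and an irreducible example.

\textbullet\quad Theorem~\ref{theo_main} contains every other assertion of the original theorem. In particular, (a)$\Rightarrow$(b)$\Leftrightarrow$(c) holds in all cases. For a fixed $L\in\mathbb{Q}(z)[\delta]$ with $y_0\neq1$, the degenerate case occurs for at most finitely many $p$. For those primes the equivalence holds with a higher power of $p$ as modulus (Remark~\ref{rem_repair}).

\textbullet\quad We do not need the coefficients of $L$ to be rational functions, and we obtain the integrality of $L^{(2)}$ without assuming $|\phi_{1,1}(0)|=1$.

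\subsection{Strategy of the proof}

In Section~\ref{sec_frob} we check that $\Phi$ forces the power series occurring in the solutions of $L$ to converge in the open unit disk. In Section~\ref{sec_wr} we estimate the Wronskian $W$ of these solutions in the Gauss norm of radius $r<1$. Using only the fact that $\delta F$ never has a constant term, we find
\[
1=|W|_r\geq|f|_r^{\,n}\,|w|_r^{\,n-1},\qquad |f|_r\geq1,\qquad|w|_r\geq1.
\]
So $f$ and $w$ are both $p$-integral. In Section~\ref{sec_proof} we write $\Psi$ in terms of $f$, $w$ and $\eta$, and read off (1) and (2). The only result on $p$-adic power series that we quote is the Dieudonn\'e--Dwork lemma.

\subsection{Previous results and comparison}

The proof in \cite[Sections 3--7]{VM} first shows that $L$ is solvable in the generic disk. It then constructs an infinite sequence of Frobenius antecedents of $L$, following Christol, and controls them by the Dwork--Frobenius theorem. This gives the integrality of $y_0$. That of $w$ needs a second argument, which carries $\Phi$ over to the first antecedent, and the criterion uses two earlier lemmas on solutions modulo $p$. None of these steps is needed here.

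Beukers and Vlasenko \cite[Section 2]{BV} prove that $f$, $w$ and $q$ are integral by a short recursion on coefficients; see also \cite[Lemma 2.1]{ASZ} for the power series solution. Their hypothesis amounts to $\phi_{1,1}(0)=1$ and $\phi_{1,j}\in p^{j-1}\Zp[[z]]$ for all $j$. Under the hypotheses of Theorem~\ref{theo_main} that recursion introduces denominators at each step, and $q$ need not be integral.

Several of our ingredients are borrowed. Section~\ref{sec_frob} is standard, and Proposition~\ref{prop_conv} is known as Dwork's trick. Reduction of order for Wronskians is classical. Bounds on the growth of $p$-adic solutions involving the Wronskian are due to Dwork and Robba \cite{DR}, and growth at a logarithmic singularity with a single Jordan block was studied by Adolphson, Dwork and Sperber \cite{ADS}. The two lemmas of Section~\ref{sec_wr} belong to that circle of ideas and we claim no priority for them. Our contribution is to use them in place of the machinery above. In Section~\ref{sec_proof}, identity \eqref{eq_eta} comes from the computation in \cite[Section 2]{BV} and \cite[Section 6]{VM}, and $\Psi$ is the matrix of \cite[Section 7]{VM}, written in factored form.

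\section{Frobenius structure and convergence}\label{sec_frob}

We treat $\ell=\log z$ as an indeterminate, with $\delta\ell=1$ and $\ell^\sigma=p\ell$. Let $L$ be MUM and put $N=A(0)$. On the standard basis, $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j\geq2$. For every scalar $t$ the map $X\mapsto NX-tXN$ is nilpotent, being a difference of commuting nilpotent maps.

There is a unique $Y=\sum Y_kz^k\in M_n(\Qp[[z]])$ with $Y_0=I$ and
\begin{equation}\label{eq_Y}
\delta Y=AY-YN.
\end{equation}
Indeed, writing $A=\sum A_iz^i$, the equation $kY_k-(NY_k-Y_kN)=\sum_{i=1}^kA_iY_{k-i}$ determines $Y_k$ for each $k\geq1$. We call $Y$ the \emph{uniform part} of $L$.

Put $z^N=\exp(\ell N)$. The matrix $Yz^N$ solves $\delta X=AX$, so it is the Wronskian matrix $(\delta^iy_j)_{0\leq i,j<n}$ of solutions $y_0,\ldots,y_{n-1}$ of $L$. If $(f_0,\ldots,f_{n-1})$ is the first row of $Y$, then
\begin{equation}\label{eq_basis}
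y_j=f_0\frac{\ell^j}{j!}+f_1\frac{\ell^{j-1}}{(j-1)!}+\cdots+f_j,\qquad f_0=f,\quad f_1=g.
\end{equation}

\begin{lemm}\label{lemm_formal}
A matrix $\Phi\in M_n(\Qp[[z]])$ satisfies \eqref{eq_frob} if and only if $\Phi Y^\sigma=YC$ for a constant matrix $C$ with $NC=pCN$. In that case $C=\Phi(0)$.
\end{lemm}

\begin{proof}
Put $C=Y^{-1}\Phi Y^\sigma=\sum C_kz^k$, so that $C_0=\Phi(0)$. By \eqref{eq_Y},
\[
\delta C-NC+pCN=Y^{-1}(\delta\Phi-A\Phi+p\Phi A^\sigma)Y^\sigma.
\]
Thus \eqref{eq_frob} says that $kC_k=NC_k-pC_kN$ for all $k\geq0$. By nilpotence, for $k\geq1$ this means $C_k=0$.
\end{proof}

\begin{prop}\label{prop_conv}
If $L$ has a $p$-integral Frobenius structure $\Phi$, then $Y$ converges in the open unit disk.
\end{prop}

\begin{proof}
Since $\det\Phi\neq0$, the matrix $C$ of Lemma~\ref{lemm_formal} is invertible, and $Y=\Phi Y^\sigma C^{-1}$. Choose an integer $s\geq0$ with $p^sC^{-1}\in M_n(\Zp)$. The coefficient of $z^k$ in $\Phi Y^\sigma$ involves only the $Y_j$ with $j\leq k/p$. By induction on $m$, it follows that $p^{sm}Y_k\in M_n(\Zp)$ for all $k<p^m$. So for $k\geq1$ the entries of $Y_k$ have absolute value at most $(pk)^s$.
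\end{proof}

\section{$p$-integrality of $y_0$ and Wronskians}\label{sec_wr}

The main step in the proof of Theorem~\ref{theo_main} is the following.

\begin{theo}\label{theo_wr}
Let $L\in\Zp[[z]][\delta]$ be a MUM operator of order $n\geq2$ whose uniform part converges in the open unit disk. Then $f$ and $w$ belong to $1+z\Zp[[z]]$.
\end{theo}

We need a field in which we can divide by $f$. Fix a real number $r\in(0,1)$ that is not a rational power of $p$. Let $K_r$ be the ring of series $F=\sum_{k\in\mathbb{Z}}c_kz^k$ with $c_k\in\Qp$ and $|c_k|r^k\to0$ as $k\to\pm\infty$. It is complete for the norm $|F|_r=\max_k|c_k|r^k$, it is stable under $\delta$, and it contains every power series over $\Qp$ that converges in the open unit disk. By the choice of $r$, the nonzero numbers $|c_k|r^k$ are pairwise distinct. Factoring out the largest term, we can write any $F\neq0$ as
\begin{equation}\label{eq_dom}
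F=c_kz^k(1-\varepsilon),\qquad|\varepsilon|_r<1.
\end{equation}
Hence $K_r$ is a field and $|\cdot|_r$ is multiplicative. The constant term $\CT(F)=c_0$ satisfies
\begin{equation}\label{eq_ct}
|F|_r\geq|\CT(F)|\qquad\text{and}\qquad\CT(\delta F)=0.
\end{equation}

\begin{lemm}\label{lemm_upper}
If $W\in K_r$ is nonzero and $\CT(\delta W/W)=0$, then $|W|_r=|\CT(W)|$.
\end{lemm}

\begin{proof}
Write $W$ as in \eqref{eq_dom}. Then $\delta W/W=k-\sum_{j\geq1}\varepsilon^{j-1}\delta\varepsilon$. The sum converges in $K_r$, and each term $\varepsilon^{j-1}\delta\varepsilon=\delta(\varepsilon^j/j)$ has constant term zero. So $k=0$, and $|W|_r=|c_0|$.
\end{proof}

On $K_r[\ell]$, the $K_r$-linear derivation $\partial=\partial/\partial\ell$ commutes with $\delta$. We write $\Wr(v_0,\ldots,v_m)=\det(\delta^iv_j)_{0\leq i,j\leq m}$. For $y\in K_r[\ell]$ of degree $m$ we put
\[
D(y)=\Wr(\partial^my,\ldots,\partial y,y).
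\]

\begin{lemm}\label{lemm_lower}
Let $y=F\frac{\ell^m}{m!}+G\frac{\ell^{m-1}}{(m-1)!}+\cdots\in K_r[\ell]$ with $F\neq0$, where we take $G=0$ if $m=0$. Then $D(y)\in K_r$ and
\[
|D(y)|_r\geq|F|_r^{\,m+1}\,|1+\delta(G/F)|_r^{\,m}\geq|F|_r^{\,m+1}.
\]
\end{lemm}

\begin{proof}
Put $H=1+\delta(G/F)$. By \eqref{eq_ct} we have $|H|_r\geq1$, which gives the second inequality. We prove the rest by induction on $m$. If $m=0$, then $D(y)=F$. If $m\geq1$, then
\[
\widetilde y=\delta(y/F)=H\frac{\ell^{m-1}}{(m-1)!}+\cdots
\]
has degree $m-1$. Row operations and expansion along the first column give the usual identity
\[
\Wr(F,v_1,\ldots,v_m)=F^{m+1}\Wr\bigl(\delta(v_1/F),\ldots,\delta(v_m/F)\bigr).
\]
As $\partial^my=F$ and $\delta((\partial^jy)/F)=\partial^j\widetilde y$, we get $D(y)=F^{m+1}D(\widetilde y)$. By induction, $D(\widetilde y)\in K_r$ and $|D(\widetilde y)|_r\geq|H|_r^{\,m}$.
\end{proof}

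\begin{proof}[Proof of Theorem~\ref{theo_wr}]
Let $W=\det Y$. Then $W(0)=1$, and \eqref{eq_Y} gives
\[
\delta W=(\tr A-\tr N)W=-a_{n-1}W.
\]
Since $a_{n-1}\in z\Zp[[z]]$, Lemma~\ref{lemm_upper} yields $|W|_r=1$. By \eqref{eq_basis} we have $\partial y_j=y_{j-1}$, so $W=\det(Yz^N)=D(y_{n-1})$. Lemma~\ref{lemm_lower} now gives
\[
1\geq|f|_r^{\,n}\,|1+\delta(g/f)|_r^{\,n-1},
\]
where $g/f$ is computed in $K_r$. Both norms on the right are at least $1$ by \eqref{eq_ct}, so both equal $1$.

Letting $r\to1$ in $|f|_r=1$, we obtain $f\in1+z\Zp[[z]]$. Thus $f$ is invertible in $\Zp[[z]]\subset K_r$, and the element $1+\delta(g/f)$ of $K_r$ is the power series $w$. Letting $r\to1$ in $|w|_r=1$, we obtain $w\in1+z\Zp[[z]]$.
\end{proof}

\section{Proof of Theorem~\ref{theo_main}}\label{sec_proof}

By Proposition~\ref{prop_conv} and Theorem~\ref{theo_wr}, the series $y_0=f$, $w$ and $h=fw$ lie in $1+z\Zp[[z]]$. By \eqref{eq_L2}, $L^{(2)}\in\Zp[[z]][\delta]$. From now on, assume that $\mu=\phi_{1,1}(0)$ is a unit of $\Zp$.

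\medskip
(1). We first show that $\eta\in z\Zp[[z]]$. Let $C=\Phi(0)$ and $c=\phi_{1,2}(0)\in\Zp$. The relation $NC=pCN$ of Lemma~\ref{lemm_formal} gives
\[
Ce_1=\mu e_1,\qquad Ce_2=ce_1+p\mu e_2,\qquad Cz^{pN}=z^NC.
\]
Hence $\Phi\,(Yz^N)^\sigma=Yz^NC$. The entries $(1,1)$ and $(1,2)$ of this equality are
\[
\sum_{j=0}^{n-1}\phi_{1,j+1}(\delta^jy_0)^\sigma=\mu y_0,\qquad
\sum_{j=0}^{n-1}\phi_{1,j+1}(\delta^jy_1)^\sigma=cy_0+p\mu y_1.
\]
Put $\omega=y_1/y_0=\ell+u$, so that $\delta\omega=w$ and $p\omega-\omega^\sigma=\eta$. Subtracting $\omega^\sigma$ times the first equation from the second, we get
\begin{equation}\label{eq_eta}
\sum_{j=0}^{n-1}\phi_{1,j+1}\bigl(\delta^j(\omega f)-\omega\,\delta^jf\bigr)^\sigma=(c+\mu\eta)f.
\end{equation}
By the Leibniz rule,
\[
\delta^j(\omega f)-\omega\,\delta^jf=\sum_{i=1}^j\binom ji(\delta^{i-1}w)(\delta^{j-i}f)\in\Zp[[z]].
\]
Since $f$ and $\mu$ are units and $\eta(0)=0$, it follows that $\eta\in z\Zp[[z]]$.

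The Wronskian matrix of $y_0,y_1$ shows that the uniform part of $L^{(2)}$ is
\[
J=\begin{pmatrix}f&g\\ \delta f&f+\delta g\end{pmatrix}
=P\begin{pmatrix}1&u\\0&1\end{pmatrix},
\qquad\text{where }P=\begin{pmatrix}f&0\\ \delta f&h\end{pmatrix}.
\]
In order two, $C=\diag(1,p)$ satisfies $NC=pCN$. So by Lemma~\ref{lemm_formal}, equation \eqref{eq_frob} for $L^{(2)}$ has exactly one solution in $M_2(\Qp[[z]])$ with value $\diag(1,p)$ at zero, namely
\begin{equation}\label{eq_psi}
\Psi=J\diag(1,p)(J^\sigma)^{-1}=P\begin{pmatrix}1&\eta\\0&p\end{pmatrix}(P^\sigma)^{-1}.
\end{equation}
Its determinant is nonzero. Its entries lie in $\Zp[[z]]$ because $P\in GL_2(\Zp[[z]])$ and $\eta\in\Zp[[z]]$.

\medskip
(2). All congruences below are modulo $p\Zp[[z]]$. The Dieudonn\'e--Dwork lemma \cite[Chap.~II, Theorem 5.2]{DGS} states that $F\in1+z\Qp[[z]]$ lies in $\Zp[[z]]$ if and only if $F^p/F^\sigma\in1+pz\Zp[[z]]$. For $F=\exp u$ this quotient is $\exp\eta$. Moreover $\exp$ and $\log$ are inverse bijections between $pz\Zp[[z]]$ and $1+pz\Zp[[z]]$, since $p^k/k!\in p\Zp$ for $k\geq1$. Therefore (a) is equivalent to $\eta\equiv0$.

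By \eqref{eq_psi}, the first row of $\Psi P^\sigma$ is $(f,f\eta)$. This gives the two identities on the left below, and applying $\Lambda_p$ gives those on the right:
\begin{align}
\psi_{1,2}\,h^\sigma&=f\eta,&
\Lambda_p(\psi_{1,2})\,h&=\Lambda_p(f\eta),\label{eq_12}\\
f-\psi_{1,1}f^\sigma&=\psi_{1,2}\,(\delta f)^\sigma,&
\Lambda_p(f)-\Lambda_p(\psi_{1,1})f&=\Lambda_p(\psi_{1,2})\,\delta f.\label{eq_11}
\end{align}
Since $\delta\eta=p(w-w^\sigma)\equiv0$, the reduction of $\eta$ is a series in $z^p$. That is, $\eta\equiv\Lambda_p(\eta)^\sigma$, and so $\Lambda_p(f\eta)\equiv\Lambda_p(f)\Lambda_p(\eta)$. As $f$, $h$ and $\Lambda_p(f)$ are units of $\Zp[[z]]$, we deduce from \eqref{eq_12} that
\[
\psi_{1,2}\equiv0\iff\eta\equiv0\iff\Lambda_p(\eta)\equiv0\iff\Lambda_p(\psi_{1,2})\equiv0.
\]
Each of these four conditions is thus equivalent to (a). On the other hand, \eqref{eq_11} shows that
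\[
\text{(b)}\iff\psi_{1,2}\,(\delta f)^\sigma\equiv0,\qquad\qquad
\text{(c)}\iff\Lambda_p(\psi_{1,2})\,\delta f\equiv0.
\]
The ring $\mathbb{F}_p[[z]]$ is a domain. So each of (b) and (c) holds if and only if (a) holds or $\delta f\equiv0$. This proves the theorem. \hfill$\square$

\begin{rema}\label{rem_counter}
The condition $\delta y_0\not\equiv0\bmod p$ cannot be dropped. In \cite[Section 7]{VM} it is used tacitly in the proof of (c)$\Rightarrow$(a), where $\delta y_0$ is cancelled from the congruence $\Lambda_p(\psi_{1,2})\,\delta y_0\equiv0$.

Take $L=L^{(2)}=\delta^2-\frac{z}{1+z}\delta$, whose solutions are $y_0=1$ and $y_1=\log z+z$. The matrix \eqref{eq_psi} solves \eqref{eq_frob} for any MUM operator of order two, and here it equals
\[
\Psi=\begin{pmatrix}1&\dfrac{pz-z^p}{1+z^p}\\[3mm]0&\dfrac{p(1+z)}{1+z^p}\end{pmatrix}\in M_2(\Zp[[z]]).
\]
So all the hypotheses hold with $\Phi=\Psi$. Conditions (b) and (c) hold because $y_0=\psi_{1,1}=1$, but $q=ze^z\notin\Zp[[z]]$.

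The same happens for some irreducible Picard--Fuchs operators. Let $f,u,w,\eta$ be the series attached to the Legendre operator $\delta^2-4z(2\delta+1)^2$, made monic. Here $f=\sum_k\binom{2k}{k}^2z^k$, and it is classical that $q=z+8z^2+\cdots$ lies in $\mathbb{Z}[[z]]$, being the inverse series of $\lambda/16$ for the modular function $\lambda$. Hence $w=\delta q/q\in1+z\Zp[[z]]$ and $\eta\in p\Zp[[z]]$. Let $p$ be odd, and let
\[
L=(1-16z^p)^{-1}\bigl(\delta^2-4z^p(2\delta+p)^2\bigr)
\]
be the pullback under $z\mapsto z^p$. It is irreducible, because its monodromy group has finite index in that of the Legendre operator, which is Zariski dense in $SL_2$. The four series attached to $L$ are $f^\sigma$, $u^\sigma/p$, $w^\sigma$ and $\eta^\sigma/p$. So \eqref{eq_psi} is a $p$-integral Frobenius structure for $L$, and (b) and (c) hold since $\delta(f^\sigma)\equiv0\bmod p$. But the canonical coordinate of $L$ is $z+\frac8pz^{p+1}+\cdots$.
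\end{rema}

\begin{rema}\label{rem_repair}
Under the hypotheses of part (2), suppose that $y_0\neq1$, and let $p^\nu$ be the largest power of $p$ dividing $\delta y_0$ in $\Zp[[z]]$. Divide \eqref{eq_11} by $p^\nu$ and repeat the last step of the proof. This shows that (a) is equivalent to each of the congruences (b) and (c) taken modulo $p^{\nu+1}$. If $y_0=1$, then $\psi_{1,1}=1$ by \eqref{eq_11}. In that case no condition on $y_0$ and $\psi_{1,1}$ alone can decide (a), as the operators $\delta^2$ and $\delta^2-\frac{z}{1+z}\delta$ show.
\end{rema}

\end{document}
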